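# Exact statistical characterization of the regular component of the standard map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular motion in the standard map has been numerically assigned the indices $q_{\rm sen}=q_{\rm ent}=0$, $q_{\rm rel}\simeq1.4$ and $q_{\rm stat}\simeq1.935$ [Ruiz, Tirnakli, Borges and Tsallis (2016)]. A limit law for the sums of iterates has since been established in the integrable case $K=0$. We prove one for every $K$, on the union of all smooth quasi-periodic circles with nonzero torsion, including islands of any period. The centered sum of $T$ positions, divided by $\ln T$, tends to a Cauchy law of scale $1/2$ on rotational circles, and to a Cauchy law of scale $2/3$ on island chains that meet the line $x=0$. On the remaining chains it tends to $0$ or $\pm\infty$. Neither scale depends on $K$. Around each analytic KAM circle we also prove a local Pesin-like identity and a $1/t$ law for the relaxation of the entropy. The exact $q$-triplet is therefore $(q_{\rm ent},q_{\rm rel},q_{\rm stat})=(0,2,2)$.

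## I. Introduction

Nonextensive statistical mechanics describes a system with zero Lyapunov exponent through four indices [1]. The sensitivity to initial conditions defines $q_{\rm sen}$, the entropy production defines $q_{\rm ent}$, the approach of the entropy to saturation defines $q_{\rm rel}$, and the distribution of sums of iterates defines $q_{\rm stat}$. The last three form the $q$-triplet. We consider the standard map
$$
f(x,p)=(x+p-K\sin x,\;p-K\sin x),\qquad x,p\ \text{mod } 2\pi. \tag{1}
$$

Tirnakli and Borges [2] fitted a $q$-Gaussian with $q_{\rm stat}\simeq1.935$ to its regular region. Ruiz, Tirnakli, Borges and Tsallis [3] found the same value for a range of $K$, and estimated $q_{\rm sen}=q_{\rm ent}=0$ and $q_{\rm rel}\simeq1.4$ at $K=0.2$. They left open a local form of the Pesin-like identity.

Bountis, Veerman and Vivaldi [4] observed that for $K=0$ Kesten's theorem [5] gives a Cauchy law, that is, $q_{\rm stat}=2$. They asked whether a limit law exists on the KAM tori when $K\ne0$, and how it depends on $K$. To our knowledge this question has remained open. We answer it, for islands as well as rotational tori, and determine the other three indices. No smallness assumption on $K$ is made.

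Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(u)=e^{2\pi iu}$, and let $\|u\|$ be the distance from $u$ to $\mathbb Z$. A *quasi-periodic circle* is the image $\Gamma$ of a $C^1$ embedding $\gamma$ of $\mathbb T$ such that
$$
F\gamma(\theta)=\gamma(\theta+\omega),\qquad F=f^m,\qquad \omega\notin\mathbb Q,
$$
where $m$ is the least period of $\Gamma$. Its *chain* is $\Gamma\cup\dots\cup f^{m-1}\Gamma$. Orbits are dense on such circles, so two of them that meet coincide.

The map $f^m$ acts on winding numbers by $(d_x,d_p)\mapsto(d_x+md_p,d_p)$, which forces $d_p=0$. Hence $\Gamma$ is either contractible or winds once in $x$. In the second case we call it *rotational*.

Choose a continuous vector field $N(\theta)$ with $\det(\gamma',N)=1$. Since $F$ preserves area,
$$
DF\,N(\theta)=N(\theta+\omega)+a(\theta)\gamma'(\theta+\omega) \tag{2}
$$
for a continuous function $a$. Replacing $N$ by $N+c\gamma'$ adds $c(\theta)-c(\theta+\omega)$ to $a$, so the *torsion* $\tau=\int_{\mathbb T}a$ is well defined.

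We call $\Gamma$ *regular* if $\tau\neq0$, and a *KAM circle* if moreover $\gamma$ is analytic and $\omega$ is Diophantine. The union of all regular circles is the *regular component* $\mathcal Q$.

Two classical consequences of KAM theory [6,7] show that these sets are large.

- For small $K$, rotational KAM circles fill all but $O(\sqrt{|K|})$ of the area.
- For $0<K<4$, $K\neq2,3$, KAM circles around the fixed point $(0,0)$ fill a set of positive area. Indeed, this point has no resonance of order at most four. Its twist is nonzero, because oscillations of amplitude $r$ have frequency $\Omega$ with $2-2\cos\Omega=K(1-r^2/8)+O(r^4)$.

## II. Sensitivity to initial conditions

In Sections II–IV the time $n$ counts iterations of $F$. Fix $z=\gamma(\theta_0)$ and put
$$
b(\theta)=\|\gamma'(\theta)\|_1,\qquad b_0=b(\theta_0),\qquad \bar b=\int_{\mathbb T}b .
$$
We measure the sensitivity in the norms adapted to a square grid,
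$$
\xi(n)=\max_{\|v\|_\infty\le1}\|DF^n(z)v\|_1 .
$$
Linear separation on invariant tori is classical [8]. We need its coefficient.

**Theorem 1.** *On a regular circle, uniformly in $\theta$ and in bounded $v$,*
$$
DF^n(\gamma(\theta))\,v=n\tau\det(\gamma'(\theta),v)\,\gamma'(\theta+n\omega)+o(n). \tag{3}
$$
*Consequently $\xi(n)/n$ has the time average $\lambda_0=|\tau|\,b_0\bar b>0$, and $q_{\rm sen}=0$.*

*Proof.* The vector $v$ equals $\det(\gamma',v)N$ plus a multiple of $\gamma'$, and $DF^n\gamma'(\theta)=\gamma'(\theta+n\omega)$. By (2),
$$
DF^nN(\theta)=N(\theta+n\omega)+\gamma'(\theta+n\omega)\sum_{k<n}a(\theta+k\omega).
$$
The sum is $n\tau+o(n)$ by unique ergodicity, which gives (3). Therefore $\xi(n)=n|\tau|b_0\,b(\theta_0+n\omega)+o(n)$, and averaging gives $\lambda_0$. ∎

## III. The rate of entropy production

Divide the torus into $W$ square cells of side $\varepsilon=2\pi/\sqrt W$, and let $C$ be a cell containing $z$. Let $p_i(n)$ be the fraction of the area of $F^nC$ lying in the $i$th cell. This is the procedure of [3] with infinitely many initial conditions. Summing over the occupied cells, set
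$$
S_q(n)=\frac{1-\sum_ip_i(n)^q}{q-1}.
$$
Thus $S_0(n)+1$ is the number of occupied cells. We let $W$ and $n$ grow together, with $n\varepsilon\to s>0$.

**Theorem 2.** *Let $K\neq0$, let $\Gamma$ be a KAM circle, and let $s\le1/(|\tau|b_0)$. Let $\langle\cdot\rangle$ denote the average over $H$ consecutive times starting at $n$, where $H\to\infty$ and $H\varepsilon\to0$. Then*
$$
\langle S_0\rangle/n\longrightarrow\lambda_0 .
$$
*Moreover, $S_q/n\to0$ for $q>0$ and $S_q/n\to\infty$ for $q<0$.*

Thus $q_{\rm ent}=q_{\rm sen}=0$, and the entropy production equals the generalized Lyapunov coefficient at each point of $\Gamma$. This is a local Pesin-like identity. It follows from a counting formula that also governs the relaxation.

**Lemma 1.** *Let $K\ne0$, let $\Gamma$ be a KAM circle, and let $n\varepsilon\to s>0$. Define the real intervals*
$$
J=\{\det(\gamma'(\theta_0),w-z):w\in C\},\qquad \Lambda_n=\theta_0+n\omega+n\tau J .
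$$
*Let $k(\theta)$ be the number of points of $\Lambda_n$ congruent to $\theta$ modulo $1$, and put $d=1/(|\tau|s)$. Then $|\Lambda_n|\to b_0/d$, and*
$$
\varepsilon S_0(n)=\int_{\{k\ge1\}}\big[\,b(\theta)+(k(\theta)-1)\min\{b(\theta),d\}\,\big]\,d\theta+o(1). \tag{4}
$$

*Proof.* The first claim holds because $|J|=\varepsilon b_0$.

*Coordinates.* Since $\omega$ is Diophantine, we can choose $N$ analytic with $a\equiv\tau$. Give the point $\gamma(\theta)+rN(\theta)$ the coordinates $\theta$ and $I=r+\frac12\det(N',N)r^2$. They preserve area, and in them
$$
F(\theta,I)=\big(\theta+\omega+\tau I+O(I^2),\ I+u(\theta)I^2+O(I^3)\big).
$$
The Jacobian is $1+2uI+O(I^2)$, so $u=0$.

*The image of the cell.* The points of $C$ have angle $\theta_0+O(\varepsilon)$, and their actions fill $J$ up to $O(\varepsilon^2)$. After $n=O(1/\varepsilon)$ steps, a point with action $I$ is at
$$
\big(\theta_0+n\omega+n\tau I+O(\varepsilon),\ I+O(\varepsilon^2)\big).
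$$
Hence $F^nC$ lies within $O(\varepsilon^2)$, in the $I$ direction, of the spiral $I=(\vartheta-\theta_0-n\omega)/(n\tau)$, where $\vartheta$ is the lifted angle. Being connected, it covers all $\vartheta\in\Lambda_n$, up to $O(\varepsilon)$ at the two ends. Above the angle $\theta$ the spiral has $k(\theta)$ strands, with spacing $\varepsilon(d+o(1))$.

Consider a cell with center $(\theta_c,I_c)$, where $I_c=O(\varepsilon)$. On it, $I$ ranges over $I_c\pm\varepsilon b(\theta_c)/2$ up to $O(\varepsilon^2)$, while each strand varies by $O(\varepsilon^2)$. Discard the $O(1)$ cells near the ends of the spiral. For a suitable constant $c$, each remaining cell is occupied if some strand passes within $\varepsilon b(\theta_c)/2-c\varepsilon^2$ of $I_c$ at the angle $\theta_c$. It is empty if no strand passes within $\varepsilon b(\theta_c)/2+c\varepsilon^2$.

*Equidistribution.* We claim that, vaguely on $\mathbb T\times\mathbb R$,
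$$
\varepsilon\sum_{\rm cells}\delta_{(\theta_c,\,I_c/\varepsilon)}\longrightarrow\text{Lebesgue measure}. \tag{5}
$$
The circle $\Gamma$ contains no straight segment. Otherwise analyticity would make it a closed straight line, hence a horizontal one. It would then have period one, by Lemma 2 below, which (1) excludes for $K\neq0$.

Cover $\Gamma$ by arcs that are graphs, say $p=g(x)$; graphs over $p$ are treated in the same way. Then $g'$ is irrational outside a countable set. Let $x_k$ be the abscissas of the cell centers. For an integer $j\ne0$, Taylor's formula bounds the mean of $e(jg(x_k)/\varepsilon)$ over $M$ consecutive $k$ near $x$ by
$$
\min\{1,\,1/(M\|jg'(x)\|)\}+O(M^2\varepsilon).
$$
Let $\varepsilon\to0$ and then $M\to\infty$. Weyl's criterion shows that $(x_k,\,g(x_k)/\varepsilon \bmod 1)$ equidistributes. Since $I=(dx/d\theta)(p-g(x))+O(\varepsilon^2)$ at the centers in question, (5) follows.

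Consequently, $\varepsilon S_0(n)$ is asymptotically the area of a union of bands. Above $\theta$ there are $k(\theta)$ bands, of height $b(\theta)$ and spacing $d$, so this area is the integral in (4). The bands depend on $\varepsilon$ only through parameters in a compact set, and their boundaries have zero area. We may therefore apply (5) along subsequences on which these parameters converge. ∎

*Proof of Theorem 2.* Here $k\le1$ outside a set of measure $o(1)$, so $\varepsilon S_0(n)=\int_{\Lambda_n}b+o(1)$. For $j<H$ we have $\Lambda_{n+j}=\Lambda_n+j\omega+o(1)$. Averaging over $j$ gives $\varepsilon\langle S_0\rangle\to\bar b\,b_0/d=\lambda_0s$.

In particular, $S_0(n)$ has order $n$. By Jensen's inequality, $\sum_ip_i^q$ is at most $(S_0+1)^{1-q}$ for $0<q<1$, and at least that quantity for $q<0$. Since $S_q$ decreases with $q$, the remaining claims follow. ∎

## IV. The rate of relaxation of the entropy

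Define the saturation value $S_0^\infty=\sup_nS_0(n)$ and the deficit $\Delta S_0(n)=S_0^\infty-S_0(n)$.

**Theorem 3.** *Let $K\ne0$ and let $\Gamma$ be a KAM circle. Then $\varepsilon S_0^\infty\to\bar b+b_0$. If $n\varepsilon\to s\ge1/(|\tau|\min b)$, then*
$$
\Delta S_0(n)=(1+o(1))\,\frac{W}{4\pi^2|\tau|\,n}. \tag{6}
$$

Recall that $\exp_qu=[1+(1-q)u]^{1/(1-q)}$. For two times $n\ge n_1$ in this regime, (6) gives
$$
\frac{\Delta S_0(n)}{\Delta S_0(n_1)}\sim\frac{n_1}{n}=\exp_2\!\Big(-\frac{n-n_1}{n_1}\Big).
$$
Hence $q_{\rm rel}=2$ in the limit of fine partitions.

*Proof.* Now $d\le\min b$, and $k\ge1$ outside a set of measure $o(1)$. Since $\int k\to b_0/d$, formula (4) gives
$$
\varepsilon S_0(n)\longrightarrow\bar b+b_0-d. \tag{7}
$$
Letting $s\to\infty$ yields $\liminf\varepsilon S_0^\infty\ge\bar b+b_0$.

For the upper bound we use Moser's small twist theorem [6]. It concerns real-analytic maps
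$$
(\theta,\iota)\mapsto\big(\theta+\omega+\delta\iota+o(\delta),\ \iota+o(\delta)\big),
$$
with errors uniform on a fixed complex neighborhood of an annulus. If every curve around the annulus meets its image, then for small $|\delta|$ there is an invariant curve around the annulus.

In the variable $\iota=I/\varepsilon$, the map $F$ has this form with $\delta=\varepsilon\tau$. It has the intersection property because it preserves area and $\Gamma$. Thus, for any $\eta>0$ and small $\varepsilon$, invariant curves confine all iterates of $C$ to the annulus where $\iota$ is within $\eta$ of $J/\varepsilon$. By (5), this annulus meets $(\bar b+b_0+2\eta+o(1))/\varepsilon$ cells.

Therefore $\varepsilon S_0^\infty\to\bar b+b_0$. Subtracting (7) gives $\varepsilon\Delta S_0(n)\to d$, which is (6). ∎

## V. Stationary distributions

Let $X\in[0,2\pi)$ be the representative of $x$. It jumps on the line $x=0$, which we call the *cut*. The variable studied in [2,3] is
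$$
y_T(z)=\sum_{i=1}^T\big(X(f^iz)-\pi\big).
$$
The centering $\pi$ is the ensemble mean used there. Indeed, $(x,p)\mapsto(-x,-p)$ commutes with $f$, preserves area and $\mathcal Q$, and reverses the sign of $X-\pi$ off the cut.

Let $\mathsf C_\sigma$ be the Cauchy law with density $\sigma/[\pi(\sigma^2+y^2)]$, which is the $q$-Gaussian with $q=2$. Table I divides $\mathcal Q$ into invariant classes.

| Class | Chains | Limit of $y_T/\ln T$ |
|---|---|---|
| $\mathcal A$ | rotational | $\mathsf C_{1/2}$ |
| $\mathcal B$ | contractible, meeting the cut | $\mathsf C_{2/3}$ |
| $\mathcal D_0$ | missing the cut, time average of $X$ equal to $\pi$ | $\delta_0$ |
| $\mathcal D_\pm$ | missing the cut, time average of $X$ above or below $\pi$ | $\delta_{\pm\infty}$ |

*Table I. The classes of regular motion and their limit laws.*

**Theorem 4.** *Let $K$ be any real number, and let $\nu$ be any probability measure on $\mathcal Q$ that is absolutely continuous with respect to area. Then the law of $y_T/\ln T$ converges weakly on $[-\infty,\infty]$ to*
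$$
\nu(\mathcal A)\,\mathsf C_{1/2}+\nu(\mathcal B)\,\mathsf C_{2/3}+\nu(\mathcal D_0)\,\delta_0+\nu(\mathcal D_+)\,\delta_{+\infty}+\nu(\mathcal D_-)\,\delta_{-\infty}. \tag{8}
$$

The proof uses four lemmas. We first note that all the sets and choices involved are measurable. The triples $(m,\gamma,\omega)$ of regular circles form a Borel subset of a Polish space, and the map to $\gamma(0)$ is at most two-to-one. The Lusin–Novikov theorem therefore applies.

The first lemma is the reason that only two scales occur. A general chain could cross the cut many times, at angles depending on the circle. The well-known reversibility of (1) [9] rules this out. Define the sawtooth and the square wave by
$$
\varphi_1(\theta)=\{\theta\}-\tfrac12,\qquad\varphi_2(\theta)=\varphi_1(\theta)-\varphi_1(\theta+\tfrac12).
$$

**Lemma 2.** *Every chain contains a circle with a parametrization $\gamma$ such that, for all $n$ and almost all $\theta$,*
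$$
\sum_{i<mn}\big(X(f^i\gamma(\theta))-\pi\big)=2\pi\sum_{k<rn}\varphi(\theta+k\alpha)+\sum_{k<n}\psi(\theta+k\omega), \tag{9}
$$
*where $\psi\in C^1(\mathbb T)$, $r\in\{1,2\}$ and $r\alpha\equiv\omega \pmod 1$.*

- *In class $\mathcal A$, $m=r=1$, $\varphi=\varphi_1$ and $\int\psi=0$.*
- *In class $\mathcal B$, $\varphi=\varphi_2$ and $\int\psi=0$.*
- *In the other classes $\varphi=0$, and $\int\psi$ is $m$ times the time average of $X-\pi$.*

*Proof.* If the chain misses the cut, $X$ is $C^1$ on it and there is nothing to prove. Otherwise choose $\gamma$ with $\gamma(0)$ on the cut.

The involution $R(x,p)=(-x,\,p-K\sin x)$ satisfies $RfR=f^{-1}$, and its fixed points are the lines $x=0$ and $x=\pi$. Thus $R\gamma(n\omega)=\gamma(-n\omega)$ for all $n$, and by density
$$
R\gamma(\theta)=\gamma(-\theta). \tag{10}
$$
It follows that $\Gamma$ meets these two lines exactly at $\theta=0$ and $\theta=\frac12$.

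Let $\tilde x(\theta)$ be the continuous lift of the first coordinate of $\gamma$ with $\tilde x(0)=0$. By (10) it is odd, and it avoids $\pi\mathbb Z$ on $(0,\frac12)$. After reversing the orientation if necessary, $0<\tilde x<\pi$ on that interval, and $\tilde x(\frac12)$ is either $\pi$ or $0$.

*Case $\tilde x(\frac12)=\pi$.* The circle is rotational, and
$$
X\circ\gamma-\pi=2\pi\varphi_1(\theta)+(\tilde x(\theta)-2\pi\theta),
$$
where the last term is periodic, odd and $C^1$. The function $p-2x$ has nonzero winding along $\Gamma$, so $\Gamma$ contains a point $w$ with $p\equiv2x$. This point is fixed by $fR(x,p)=(p-x,p)$. As $Rw\in\Gamma$, the circles $f\Gamma$ and $\Gamma$ meet. Hence $m=1$.

*Case $\tilde x(\frac12)=0$.* The circle is contractible, $\tilde x$ is periodic, and
$$
X\circ\gamma-\pi=2\pi\varphi_2(\theta)+\tilde x(\theta). \tag{11}
$$
Any other circle $f^j\Gamma$ of the chain that meets the cut is also $R$-invariant, by (10). But $Rf^j\Gamma=f^{-j}\Gamma$, so $j=m/2$ is the only possibility. If there is no such circle, (9) holds with $r=1$.

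If there is one, put $\gamma_1(\theta)=f^{m/2}\gamma(\theta-\alpha)$, choosing $\alpha$ so that $\gamma_1(0)$ is on the cut. Adding $\frac12$ to $\alpha$ if necessary makes the lift for $\gamma_1$ positive on $(0,\frac12)$. Then $\gamma_1$ also satisfies (10) and (11). Applying $R$ to $f^{m/2}\gamma(\theta)=\gamma_1(\theta+\alpha)$ gives $f^{m/2}\gamma_1(\theta)=\gamma(\theta+\alpha)$. Thus $f^{m/2}$ advances the angle by $\alpha$ on both circles, and (9) holds with $r=2$.

Finally, $R$ preserves the chain and its unique invariant measure, and it reverses the sign of $X-\pi$ off the cut. Hence $\int\psi=0$. ∎

**Lemma 3.** *If $E\subset\mathbb T$ has measure zero, then the regular circles with $\omega\in E$ cover a set of zero area.*

*Proof.* We may assume $E=-E$. By separability, it suffices to consider regular circles of period $m$ whose data $(\gamma,\omega)$ lie in a small $C^1$ neighborhood of the data of one regular circle $\Gamma_0$.

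Take smooth annular coordinates $(u,v)$ in which $\Gamma_0$ is a graph over $u\in\mathbb T$, with $u\circ\gamma$ increasing. Reverse $v$ if necessary. Then (3) and the continuity of the torsion give a constant $\kappa>0$ such that
$$
\liminf_n\,n^{-1}\partial_v(u\circ F^n)\ge\kappa
$$
on all circles under consideration. Fix $n_0$ such that $\partial_v(u\circ F^{n_0})>0$ on $\Gamma_0$, and hence on a thin annulus around it. Shrinking the neighborhood, we may assume that all our circles are graphs in this annulus.

These graphs are disjoint, so they are ordered. The twist inequality orders in the same way the lifted circle maps that $F^{n_0}$ induces on them. Since those maps are increasing, their iterates are also ordered.

Fix $u_0$, and let $V$ be the set of $v$ for which $(u_0,v)$ lies on one of our circles. Let $U_n(v)$ be the lifted $u$-coordinate of $F^{nn_0}(u_0,v)$. This function is $C^1$ near $V$ and increasing on $V$. It satisfies $|U_n(v)-u_0-n\rho(v)|\le1$, where the rotation number $\rho(v)$ is congruent to $n_0\omega$. For $v_1<v_2$ in $V$, therefore,
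$$
\int_{V\cap[v_1,v_2]}|U_n'|\le U_n(v_2)-U_n(v_1)\le n\big(\rho(v_2)-\rho(v_1)\big)+2 .
$$
Fatou's lemma gives $\kappa n_0\,|V\cap[v_1,v_2]|\le\rho(v_2)-\rho(v_1)$. Thus the preimage under $\rho$ of a null set is null. Fubini's theorem completes the proof. ∎

We next record three estimates for $\alpha$ uniform on $\mathbb T$, with $L=\ln n$ and $A>0$. They follow term by term from the uniformity of $l\alpha$:
$$
\mathbb E\sum_{l>n}l^{-2}\min\{n^2,\|l\alpha\|^{-2}\}\le4, \tag{12}
$$
$$
\mathbb E\sum_{1\le l\le n}(l\|l\alpha\|)^{-2}\,\mathbf 1_{\{l\|l\alpha\|>A/L\}}\le\frac{2L(1+L)}{A}, \tag{13}
$$
$$
\mathbb P\big(l\|l\alpha\|\le A/L\ \text{for some }1\le l\le n\big)\le\frac{2A(1+L)}{L}. \tag{14}
$$

**Lemma 4.** *Let $\omega$ have an absolutely continuous law. Let $\psi$ be a random $C^1$ function with zero mean, which may depend on $\omega$ in any way. Then the $L^2(d\theta)$ norm of $\sum_{k<n}\psi(\theta+k\omega)$ is $o(\ln n)$ in probability.*

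*Proof.* Put $\Sigma_n=\sum_{l\ge1}l^{-2}\min\{n^2,\|l\omega\|^{-2}\}$. Estimates (12)–(14), with $A$ small, show that $\Sigma_n/L^2$ is tight for uniform $\omega$. It is then tight for any absolutely continuous law.

By Parseval's identity, for every $l_0$ the squared norm is at most
$$
2\sum_{1\le l\le l_0}|\hat\psi(l)|^2\|l\omega\|^{-2}+2\,\Sigma_n\sup_{l>l_0}|l\hat\psi(l)|^2 .
$$
The first term does not depend on $n$. The supremum tends to zero as $l_0\to\infty$, by the Riemann–Lebesgue lemma. ∎

**Lemma 5.** *Let $\alpha$ have an absolutely continuous law, and let $\theta$ be uniform and independent of $\alpha$. Then $\sum_{k<n}\varphi(\theta+k\alpha)/\ln n$ converges in law to $\mathsf C_{1/(4\pi)}$ for $\varphi=\varphi_1$, and to $\mathsf C_{1/(3\pi)}$ for $\varphi=\varphi_2$.*

For uniform $\alpha$ this is Kesten's theorem [5], with the constants evaluated in [4] and by Borda [10]. Our rotation numbers may be confined to a Cantor set, so we need arbitrary densities. A proof is given in the Appendix.

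*Proof of Theorem 4.* We first reduce to invariant $\nu$, following Eagleson [11]. Since $|y_T\circ f-y_T|\le2\pi$, replacing $\nu$ by $M^{-1}\sum_{j<M}f^j_*\nu$ does not affect limit laws. By the mean ergodic theorem, these averages converge in total variation to an invariant, absolutely continuous measure. That measure gives each class the same mass as $\nu$ does.

By conditioning, we may also assume that $\nu$ is carried by one class, with $m$ and $r$ fixed. On $\mathcal D_\pm$, the ratio $y_T/T$ tends to a nonzero limit of the corresponding sign, which settles these classes.

In the other classes, unique ergodicity shows that $\nu$ is a mixture of the invariant measures of the chains. On each chain, $\theta$ is uniform. Moving the initial point by at most $m$ steps, and rounding $T$ to a multiple of $m$, changes $y_T$ by $O(m)$. Up to this error, $y_T$ has the law of the right side of (9). Here $n=\lfloor T/m\rfloor$, and $\theta$ is uniform and independent of $(\alpha,\omega,\psi)$.

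By Lemma 3, $\omega$ has an absolutely continuous law. So does $\alpha$, because $r\alpha\equiv\omega$. Lemma 4 removes the sum involving $\psi$. Since $\ln(rn)\sim\ln T$, Lemma 5 gives the scales $2\pi/(4\pi)=1/2$ and $2\pi/(3\pi)=2/3$. ∎

The theorem also constrains ensembles that contain chaotic orbits.

**Corollary.** *Consider any absolutely continuous ensemble on the torus that gives positive mass to $\mathcal A\cup\mathcal B$. An example is the uniform ensemble for $0<K<4$, $K\ne2,3$. Then no sequence $(y_T-c_T)/b_T$ with $b_T>0$ converges in law to a $q$-Gaussian with $q<2$, or to a finite mixture of such laws.*

*Proof.* Suppose that it does, and pass to a subsequence along which $\ln T/b_T\to\beta\in[0,\infty]$. Apply Theorem 4 to the part of the ensemble in $\mathcal A\cup\mathcal B$. If $\beta=\infty$, mass escapes to infinity. Otherwise tightness bounds $c_T/b_T$, and we may assume that it converges.

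If $\beta=0$, the limit has an atom. If $\beta>0$, the limit dominates a positive multiple of a Cauchy law, so its mass beyond $y$ is at least a constant times $1/y$. A $q$-Gaussian with $q<2$ has no atom, and its mass beyond $y$ is $o(1/y)$. ∎

The value $1.935$ is therefore not an asymptotic index, even for the whole phase space at $K=0.2$. The same argument excludes its superposition with a Gaussian as a limit law. For the uniform ensemble at small $K$, Theorem 4 shows that the distribution function of $y_T/\ln T$ is asymptotically within $O(\sqrt{|K|})$ of that of $\mathsf C_{1/2}$.

The two scales can be compared with the published fits. For $T=2^{22}$, the value used in [2], Cauchy laws of scales $\frac12\ln T$ and $\frac23\ln T$ have central densities $0.042$ and $0.031$. The table in [3] gives central densities $0.041$ for $K\le1$ and $0.034$ for $K=2,3$. This comparison is only indicative. We have no rate of convergence, and at $K=1$ the table retains the first value although $\mathcal A$ is already empty [12].

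## VI. Concluding remarks

On the regular component of the standard map, the fitted triplet $(0,\,1.4,\,1.935)$ is replaced by the exact triplet $(0,2,2)$. The index $q_{\rm ent}=0$ comes from linear shear. The index $q_{\rm rel}=2$ comes from the $1/n$ spacing between the turns of a sheared cell. The index $q_{\rm stat}=2$ comes from the jump of $x$ modulo $2\pi$. For a $C^1$ observable centered at its orbit mean, Lemmas 3 and 4 show that the sums are $o(\ln T)$ in probability.

Theorem 4 answers the question of [4]. Averaging over KAM tori does give a limit law, and it depends on $K$ only through the weights in (8). This accounts for the independence of $K$ reported in [2,3]. When $\mathcal A$ and $\mathcal B$ both carry mass, the limit mixes two different Cauchy laws and is not a single $q$-Gaussian.

We have not treated the chaotic sea, circles with zero torsion, or circles without a $C^1$ conjugacy to a rotation. In particular, we do not prove that $\mathcal Q$ exhausts the set of zero Lyapunov exponents.

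## Appendix: Proof of Lemma 5

The reduction to a few resonant frequencies is due to Kesten [5], and their Poisson statistics is the viewpoint of Dolgopyat and Fayad [13]. We compute the moments by separating Fourier spectra.

Put $L=\ln n$ and $Y_n=L^{-1}\sum_{k<n}\varphi(\theta+k\alpha)$. We must show that
$$
\iint w(\alpha)\,e^{itY_n}\,d\theta\,d\alpha\longrightarrow e^{-\sigma|t|}\int w
$$
for every $w\in L^1(\mathbb T)$, where $\sigma$ is the stated scale. By density we may take $w=e(c\alpha)$ with $c\in\mathbb Z$. All probabilities below refer to Lebesgue measure.

**Step 1: resonant terms.** The $l$th Fourier coefficient of $Y_n$ in $\theta$ is
$$
\frac{\hat\varphi(l)}{L}\,\frac{e(nl\alpha)-1}{e(l\alpha)-1},\qquad\text{where }|\hat\varphi(l)|\le1/|l| .
$$
Let $G_h$ be the zero-mean primitive of $\sum_{j\ne0}h\hat\varphi(jh)e(ju)$. For $\varphi_1$, it is a primitive of $\varphi_1$. For $\varphi_2$, it is a primitive of $\varphi_2$ when $h$ is odd, and zero when $h$ is even.

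Fix a large integer $A$, and let $G_h^A$ be the truncation of $G_h$ to $|j|\le A$. Choose a smooth even function $0\le\chi\le1$, supported in $1/A\le|Z|\le A$ and equal to $1$ on $2/A\le|Z|\le A/2$. For a reduced fraction $g/h$, put $Z=Lh(h\alpha-g)$. Define
$$
Y_n^A=\sum_{g/h,\ h\le n}\chi(Z)\,\frac{G_h^A(h\theta+nh\alpha)-G_h^A(h\theta)}{Z}.
$$

For large $n$, each frequency $l=jh$ occurs here at most once, because $jg$ is the integer nearest to $l\alpha$. Its coefficient is that of $Y_n$, multiplied by $\chi(Z)$ and with $e(l\alpha)-1$ replaced by $2\pi i(l\alpha-jg)$. This replacement costs $O(1/L)$ in $L^2$.

By (14), outside an event of probability $O(1/A)$ we have $l\|l\alpha\|>2/(AL)$ for all $1\le l\le n$. Each such $l$ with $l\|l\alpha\|\le A/(2L)$ then occurs in $Y_n^A$ with $\chi=1$, since $j^2|Z|\le A/2$ and $|Z|>2/A$. By (12) and (13), the other frequencies contribute $O(1/A)+o(1)$ to the mean square of $Y_n-Y_n^A$. It thus suffices to treat $Y_n^A$ and then let $A\to\infty$.

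**Step 2: moment bounds.** Write
$$
e^{itY_n^A}=\prod_{g/h}\big(1+\Xi_h(Z,h\theta,nh\alpha)\big)=\sum_{r\ge0}\frac{E_r}{r!},
$$
where
$$
\Xi_h(Z,u,v)=\exp\!\Big(it\chi(Z)\frac{G^A_h(u+v)-G_h^A(u)}{Z}\Big)-1 .
$$
Here $E_r$ is the sum of the products of the $\Xi_h$ over ordered $r$-tuples of distinct fractions. The function $\Xi_h$ is smooth, vanishes for $|Z|>A$, and depends on $h$ only through its parity.

If $|Z|\le A$ and $n$ is large, Legendre's theorem shows that $g/h$ is a convergent of $\alpha$. The next partial quotient is then at least $L/A-2$. Conditionally on the preceding partial quotients, this has probability at most $4A/L$.

Denominators of convergents at least double every two steps. So at most $4L$ of them are at most $n$, and
$$
\frac{\mathbb E|E_r|}{r!}\le\binom{\lfloor4L\rfloor}{r}\Big(\frac{8A}{L}\Big)^r\le\frac{(32A)^r}{r!}.
$$
We may therefore take the limit separately for each $r$.

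Divide the range $0\le\ln h/L\le1$ into $M$ equal blocks. For large $n$, each block contains at most $4L/M$ convergent denominators. Successive conditioning gives the following bound for any $r$ prescribed blocks:
$$
\mathbb E\,\#\{r\text{-tuples of distinct fractions in these blocks with }|Z|\le A\}=O_{r,A}(M^{-r}). \tag{15}
$$

To a block $[\beta,\beta']$ attach the two *windows* $[2\beta,2\beta']$ and $[1+\beta,1+\beta']$. Call an $r$-tuple of blocks *good* if it avoids the first and last blocks, and if windows attached to different entries are at distance at least $1/M$. Only $O(M^{r-1})$ tuples are not good. By (15), they contribute $O(1/M)$.

**Step 3: good tuples.** For a good tuple the sum factors into $r$ sums, one for each block. By (15) and uniform approximation, we may replace $\Xi_h$ in each factor by a monomial $D(Z)e(k_1u+k_2v)$ restricted to one parity of $h$. Here $D$ is smooth and supported in $[-A,A]$.

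Denominators from different blocks have ratio at least $n^{1/M}$. For large $n$, integration in $\theta$ therefore gives zero unless $k_1=0$ in every factor. The remaining factors have the form
$$
\Phi(\alpha)=\sum_h e(k_2nh\alpha)\sum_{(g,h)=1}D\big(Lh^2(\alpha-g/h)\big),
$$
and they satisfy $\|\Phi\|_\infty=O(L)$.

The inner sum has $l$th Fourier coefficient $c_h(l)\hat D(l/(Lh^2))/(Lh^2)$, where $c_h$ is Ramanujan's sum. Put $\eta=1/(10M)$. Since $\hat D$ decays rapidly, discarding the frequencies $|l|>n^\eta h^2$ changes $\Phi$ by $O(1/n)$, uniformly.

*If $k_2\ne0$,* the remaining frequencies are $k_2nh(1+o(1))$, because $h\le n^{1-1/M}$. They lie in $n^{1+\beta-\eta}\le|l|\le n^{1+\beta'+\eta}$.

*If $k_2=0$,* the mean of $\Phi$ is
$$
\Big(\sum_h\frac{c_h(0)}{Lh^2}\Big)\int D\longrightarrow\frac{\varrho}{M}\int D .
$$
Here $c_h(0)$ is Euler's totient, so $\varrho=\varrho_{\rm odd}=4/\pi^2$ for odd $h$ and $\varrho=\varrho_{\rm even}=2/\pi^2$ for even $h$. For $l\ne0$, the bound $|c_h(l)|\le\sum_{d\mid(h,l)}d$ gives
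$$
|\hat\Phi(l)|\le C\sum_{d\mid l}d\sum_{h\ge n^\beta,\ d\mid h}h^{-2}\le2C\,n^{-\beta}\,\#\{d\ge1:d\mid l\}.
$$
By the divisor bound, the frequencies $0<|l|\le3n^{2\beta-\eta}$ have total $L^2$ norm $O(n^{-\eta/3})$. Convolution with a de la Vallée Poussin kernel then splits $\Phi$ into three parts, each $O(L)$ in supremum norm:

- its mean;
- an error of $L^2$ norm $O(n^{-\eta/3})$;
- an oscillating part with frequencies in $n^{2\beta-\eta}\le|l|\le n^{2\beta'+\eta}$.

Multiply the $r$ factors and $w$, and integrate. Terms containing an error are $O(L^rn^{-\eta/3})$. Terms containing oscillating parts, including factors with $k_2\neq0$, integrate to zero for large $n$. The reason is that the windows are separated, so the highest frequency exceeds the sum of all the others. Only the product of the means survives.

Summing over good tuples and letting $M\to\infty$, we obtain
$$
\iint wE_r\longrightarrow\Theta_A^{\,r}\int w,\qquad \Theta_A=\sum_{\rm parity}\varrho\iiint\Xi_h\,dZ\,du\,dv .
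$$
Hence $\iint w\,e^{itY_n^A}\to e^{\Theta_A}\int w$.

**Step 4: the constants.** Since $\chi$ is even, only the real part of $\Xi_h$ contributes to $\Theta_A$. We have $\int_{\mathbb R}(1-\cos(c/Z))\,dZ=\pi|c|$. Dominated convergence therefore gives $\Theta_A\to-\sigma|t|$ as $A\to\infty$, where
$$
\sigma=\pi\sum_{\rm parity}\varrho\iint|G_h(u)-G_h(v)|\,du\,dv .
$$

For $\varphi_1$, the function $G_h$ equals $\frac12(u-\frac12)^2$ on $[0,1]$, up to a constant. The double integral is $1/24$, so $\sigma=\pi\cdot(6/\pi^2)/24=1/(4\pi)$.

For $\varphi_2$ and odd $h$, the values of $G_h$ are uniformly distributed on an interval of length $1/4$. The double integral is $1/12$, so $\sigma=\pi\cdot(4/\pi^2)/12=1/(3\pi)$. ∎
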